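\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\begin{document}
\title[Co-Moore spaces in all cardinalities]{The structure of
$\Ext(A,\Z)$: \\ co-Moore spaces in all cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which divisible abelian groups, of any cardinality, can be the
type of a co-Moore space: we prove necessary conditions in ZFC, and construct
a single model of ZFC in which they are sufficient. We do the same for free
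abelian groups. At a singular strong limit cardinal the answer depends on
whether the cofinality is countable.
\end{abstract}

\maketitle

\section{Introduction}

An abelian group $D$ is a \emph{co-Moore type} if some space has reduced
integral cohomology $D$ in one dimension $n\geq2$ and $0$ in all the others.
Golasi\'nski and Gon\c calves \cite[Problem 2.6]{GG} asked for the divisible
co-Moore types. Write $A^*$ for $\Hom(A,\Z)$. By the Universal Coefficient
Theorem and the existence of Moore spaces, these are the groups $\Ext(A,\Z)$
with $A$ torsion-free and $A^*=0$. Similarly, a free abelian group is a
co-Moore type if and only if it is isomorphic to $W^*$ for a Whitehead group
$W$, that is, a group with $\Ext(W,\Z)=0$.

A divisible group is determined by its torsion-free rank $\nu_0$ and its
$p$-ranks $\nu_p$. For $\Ext(A,\Z)$ we denote these by $\nu_0(A)$ and
$\nu_p(A)$. Call a divisible group \emph{ordinary} if $\nu_0=2^\kappa$ for an
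infinite $\kappa$, and each $\nu_p$ is either finite or of the form
$2^\sigma\leq\nu_0$ with $\sigma$ infinite. Hiller, Huber and Shelah showed
in ZFC that all ordinary groups are co-Moore types \cite[Thm.~3(b)]{HHS}.
They also showed that under V = L there are no other non-zero divisible ones.

Eklof and Shelah \cite{ES} proved from GCH that if $A$ is uncountable,
$A^*=0$ and $\nu_0(A)<2^{|A|}$, then every $\nu_p(A)$ equals $2^{|A|}$. They
forced examples of cardinality $\aleph_1$, and so answered the question under
GCH for $|D|\leq\aleph_2$. They also forced a Whitehead group of cardinality
$\aleph_1$ with free dual.

We answer the question with no bound on the cardinality. Call a cardinal
\emph{eligible} if it is uncountable and is not a strong limit of cofinality
$\omega$. Call a divisible group \emph{exceptional} if, for some eligible
$\kappa$, it has $\nu_0<2^\kappa$ and $\nu_p=2^\kappa$ for all primes $p$.

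\begin{theorem}\label{zfc}
{\rm (ZFC)} Every non-zero divisible co-Moore type is ordinary or exceptional.
If a free abelian group of infinite rank is a co-Moore type, then its rank is
$2^\kappa$ for an eligible $\kappa$.
\end{theorem}

Our main result is that ZFC imposes no other restriction.

\begin{theorem}\label{main}
If ZFC is consistent, then it has a model in which every exceptional group is
a co-Moore type, and so is the free abelian group of rank $2^\kappa$ for
every eligible $\kappa$.
\end{theorem}

Together with \cite{HHS}, these theorems divide the non-zero divisible groups
into three classes:
\begin{itemize}
\item the ordinary groups are always co-Moore types;
\item no exceptional group is a co-Moore type in $L$, and all of them are in
the model of Theorem \ref{main};
\item the remaining groups are never co-Moore types.
\end{itemize}

In our model $2^{\aleph_\alpha}=\aleph_{\alpha+1}$ for even ordinals $\alpha$,
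and $2^{\aleph_\alpha}=\aleph_{\alpha+2}$ for odd $\alpha$. We do not obtain
a model of the full GCH. Since every singular cardinal is a strong limit
there, Theorem \ref{main} requires examples of singular cardinality. These
are built algebraically from Whitehead groups forced at smaller cardinals.

\begin{theorem}\label{singular}
In the model of Theorem \ref{main}, let $\kappa$ be a singular cardinal of
uncountable cofinality.

{\rm (a)} For every cardinal $\rho\leq\kappa$ there is a torsion-free group
$A$ of cardinality $\kappa$ with $A^*=0$ and $\nu_0(A)=\rho$.

{\rm (b)} There is a Whitehead group of cardinality $\kappa$ whose dual is
free of rank $2^\kappa$.
\end{theorem}

At strong limits of cofinality $\omega$ such groups are excluded by
Proposition \ref{omega}. That proposition is a variant of the dichotomy
theorems of Grossberg and Shelah \cite{GS} and Shelah \cite{Sh2}, and we prove
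the form we need. Theorem \ref{singular} shows that it does not extend in ZFC
to uncountable cofinality.

The method of forcing splittings, and then showing that a new homomorphism is
a multiple of a generic splitting modulo an earlier model, comes from
\cite{Sh1} and \cite{ES}, where it is used at $\aleph_1$. At larger cardinals
a condition can involve infinitely many splittings on the same relation, and
we replace the finite trees of those papers by an amalgamation argument.

At singular cardinals of uncountable cofinality the closest earlier work is
that of Shelah and Str\"ungmann \cite{SS}. They prescribe the $p$-ranks in $L$,
for groups whose $\nu_0$ is maximal. Like them, we build the group along a
chain and allow only assigned homomorphisms to survive, some of them for a
prescribed time. Inverse systems with $\lim^1$ of prescribed size are studied
in \cite{SV}. Our closing-off process is of the kind used in \cite{ET}, and
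the coding in Section \ref{coding} is related to the representation of
definable sets by closed sets in \cite{LS}.

\section{The rank of Ext}

This section contains the proof of Theorem \ref{zfc}. All groups are abelian.
A \emph{character} of $A$ is a homomorphism $\chi:A\to\Q/\Z$. For
$h:A\to\Q$, let $\bar h$ be its reduction modulo $\Z$; we call $h$ a
\emph{lift} of $\bar h$. We regard $\Ext(A,\Z)$ as the group of characters
modulo those which have a lift, and write $[\chi]$ for the class of $\chi$.
For each prime $p$ there is an exact sequence
\begin{equation}\label{modp}
0\to A^*/pA^*\to\Hom(A,\Z/p\Z)\to\Ext(A,\Z)[p]\to0 .
\end{equation}

\begin{lemma}\label{count}
Let $A$ be torsion-free of uncountable cardinality $\kappa$. If
$\nu_0(A)<2^\kappa$, then $|\Hom(A,\Z/p\Z)|=2^\kappa$ for every prime $p$.
\end{lemma}

\begin{proof}
Suppose this fails for $p$. Let $B$ be the pure closure of a set of
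representatives for a basis of $A/pA$. Either $B$ has finite rank, or
$2^{|B|}=|\Hom(A,\Z/p\Z)|<2^\kappa$. In both cases $|B^*|<2^\kappa$, and $A/B$
is torsion-free and $p$-divisible of rank $\kappa$. Thus $A/B$ contains
$\Z[1/p]^{(\kappa)}$, so $\nu_0(A/B)=2^\kappa$. The exact sequence
$B^*\to\Ext(A/B,\Z)\to\Ext(A,\Z)$ gives $\nu_0(A)=2^\kappa$.
\end{proof}

\begin{proposition}\label{omega}
Let $\kappa>\omega$ be a strong limit of cofinality $\omega$. If $A$ is
torsion-free of cardinality $\kappa$ and $|\Ext(A,\Z)|\geq\kappa$, then
$\nu_0(A)=2^\kappa$.
\end{proposition}

\begin{proof}
Write $A$ as an increasing union of subgroups $A_n$ of cardinality $<\kappa$,
with $A_0=0$, and put $\lambda_n=2^{|A_n|+\aleph_0}$. Let $Y_n$ be the group
of characters vanishing on $A_n$. Let $U_n$ be the group of homomorphisms
$A\to\Q$ vanishing on $A_n$, and let $H_n$ be its image in $Y_n$. Then
$\Ext(A,\Z)=Y_0/H_0$ and $[U_0:U_n]\leq\lambda_n$. Define
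\[
Y^0_n=Y_n,\qquad Y^{\alpha+1}_n=\bigcap_{k\geq n}(H_n+Y^\alpha_k),
\]
and take intersections at limit ordinals. These groups decrease in both
indices, and $H_n\subseteq Y_n^\alpha$. They have three further properties.

(1) \emph{If $y_k\in Y_k^\alpha$ for $k\geq n$, then the pointwise sum
$\sum_{k\geq n}y_k$ is in $Y_n^\alpha$.} This follows by induction on
$\alpha$. At $\alpha+1$, for each $l\geq n$, the terms with $k<l$ lie in
$H_n+Y_l^\alpha$, and the sum of the others lies in $Y_l^\alpha$.

(2) $Y_0^{\kappa^+}=H_0$. If $y\in Y_n^{\kappa^+}$, then for every
$\alpha<\kappa^+$ there is $u\in U_n$ with $y-\bar u\in Y^\alpha_{n+1}$. Only
the coset $u+U_{n+1}$ matters, so one $u$ works for all $\alpha$. Repeating
this and summing the resulting homomorphisms gives a lift of $y$.

(3) $[Y_0^\alpha:Y_n^\alpha]<\kappa$ \emph{for} $\alpha<\kappa^+$. This is
clear for $\alpha=0$. For $y\in Y_0^{\alpha+1}$ choose $u_k\in U_0$ with
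$y-\bar u_k\in Y_k^\alpha$. The sequence $(u_k+U_n)_k$ determines $y$ modulo
$Y_n^{\alpha+1}$. So the index is at most $\lambda_n^{\aleph_0}=\lambda_n$ at
successors, and hence at most $\lambda_n^{\cf\alpha}<\kappa$ at limits.

By (2) there is a least $\alpha\leq\kappa^+$ with
$[Y_0:Y_0^\alpha]\geq\kappa$. Suppose that $\cf\alpha>\omega$. Then the
earlier indices are bounded by an infinite $\sigma<\kappa$, so the chain
decreases strictly at most $\sigma^+$ times. This gives
$[Y_0:Y_0^\alpha]\leq2^{\sigma^+}<\kappa$, a contradiction. Hence there is a
non-decreasing sequence $(\alpha_k)_{k<\omega}$ cofinal in $\alpha$; it is
constant if $\alpha$ is a successor.

Put $K_k=H_0+Y_k^{\alpha_k}$ and $Q_k=Y_0/K_k$. By (3), $|Q_k|<\kappa$. These
cardinals are unbounded in $\kappa$, since $\bigcap_kK_k\subseteq Y_0^\alpha$.
By (1), $Y_0$ maps onto $Q=\varprojlim Q_k$. So $Q$ and the $Q_k$ are
quotients of $\Ext(A,\Z)$, and in particular are divisible.

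By divisibility, for fixed $k$ and $n$ the cardinalities of the groups
$n!\ker(Q_l\to Q_k)$ are unbounded in $\kappa$. We can therefore choose
$k_0<k_1<\cdots$ and non-empty sets $T_n\subseteq Q_{k_n}$ so that each
element of $T_n$ has $\lambda_n$ preimages in $T_{n+1}$, and multiplication
by $n!$ is injective on $T_{n+1}$. There are $\prod_n\lambda_n=2^\kappa$
elements of $Q$ passing through all the $T_n$. They are distinct modulo
torsion, so $Q$ has rank $2^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Let $A\neq0$ be torsion-free with $A^*=0$, and let $\kappa=|A|$. By
(\ref{modp}), each $\nu_p(A)$ is finite or equals $2^\sigma$ for an infinite
$\sigma\leq\kappa$. So $\Ext(A,\Z)$ is ordinary if $\nu_0(A)=2^\kappa$, which
always holds for countable $A$ \cite[XII.4.1]{EM}. Otherwise
$\nu_p(A)=2^\kappa$ for all $p$ by Lemma \ref{count}, and $\kappa$ is eligible
by Proposition \ref{omega}.

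Now let $W$ be a Whitehead group of cardinality $\kappa$, with $W^*$ free of
infinite rank. Countable Whitehead groups are free and $\Z^\omega$ is not, so
$\kappa$ is uncountable. Lemma \ref{count} and (\ref{modp}) give
$|W^*|=2^\kappa$. Suppose $\kappa$ is a strong limit of cofinality $\omega$,
and write $W$ as an increasing union of smaller subgroups $W_n$. By counting,
there are non-zero $f_n\in W^*$ vanishing on $W_n$. They define a map
$W\to\Z^{(\omega)}$ whose image has infinite rank. Then $W^*$ contains
$\Z^\omega$, a contradiction.
\end{proof}

\section{Theorem \ref{main}: the basics}\label{basics}

We first describe the forcing which deals with one pair of consecutive
cardinals. Unwanted homomorphisms will be excluded by systems of congruences.

\begin{definition}
Let $\theta$ be an infinite regular cardinal. Consider congruences
\[
k_\xi(z)\equiv c_\xi\pmod{\ell_\xi}\qquad(\xi<\theta),
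\]
where the $\ell_\xi$ are primes, the $c_\xi$ are integers, and the $k_\xi$ are
integral linear forms in at most $\theta$ unknowns $z_\tau$. For
$\eta\leq\theta$, let $F_\eta$ be the group with generators all the $z_\tau$
and $w_\xi$ $(\xi<\eta)$, and relations $\ell_\xi w_\xi=k_\xi(z)$ $(\xi<\eta)$.
The system is \emph{critical} if it has no solution in integers and $F_\eta$
is free for every $\eta<\theta$.
\end{definition}

For any distinct primes $\ell_n$, the system $z\equiv c_n\pmod{\ell_n}$ with
$c_n$ alternately $0$ and $1$ is critical. For uncountable $\theta$, let
$(*)_\theta$ say that for every integer $d\neq0$ there is a critical system
of length $\theta$ none of whose primes divides $d$.

From now until the end of the proof of Proposition \ref{regular} we assume:
\begin{itemize}
\item $V$ has the same cardinals as $L$, so that $\square_\sigma$ holds for
every infinite $\sigma$;
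\item $\mu$ is an infinite successor cardinal with $\mu^{<\mu}=\mu$, and
$\lambda=\mu^+$ satisfies $2^\mu=\lambda$ and $2^\lambda=\lambda^+$;
\item $(*)_\theta$ holds for all uncountable regular $\theta<\mu$.
\end{itemize}

Let $(C_\delta)$ be a $\square_\mu$-sequence. There are fewer than $\mu$
regular cardinals below $\mu$. So for a large enough $\tau<\mu$, the set $E$
of non-zero multiples $\delta<\lambda$ of $\mu$ with $\otp C_\delta\leq\tau$
is stationary in every infinite cofinality $\theta<\mu$. By coherence,
$E\cap\gamma$ is non-stationary in $\gamma$ whenever $\cf\gamma=\mu$. Let $S$
be the set of multiples of $\mu$ in $\lambda\setminus E$, including $0$.

We work inside the vector space $\Q^{(\lambda)}$, with basis $e_\zeta$
$(\zeta<\lambda)$. For a subgroup $B$, put $B|\gamma=B\cap\Q^{(\gamma)}$.
Write $B\sqsubseteq B'$ if $B\subseteq B'$ and
\[
B'/(B+B'|\gamma)\ \text{ is free for all }\gamma\in S .
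\]
In particular $B'/B$ is then free. Let $P_0$ be the set of groups
$B\sqsupseteq0$ of cardinality $<\mu$ which contain $e_\zeta$ for every
$\zeta$ in their support. It is ordered by $\sqsubseteq$; throughout, larger
conditions are stronger.

\begin{lemma}\label{groups}
{\rm (a)} The relation $\sqsubseteq$ is transitive. The union of a continuous
increasing chain in $P_0$ of length $<\mu$ is an upper bound in $P_0$.

{\rm (b)} If $\delta\in S$ and $B\sqsubseteq B'$ are in $P_0$, then
$B|\delta\sqsubseteq B$ and $B|\delta\sqsubseteq B'|\delta$.

{\rm (c)} If $\delta\in S$, $B,B'\in P_0$ and
$B|\delta\sqsubseteq B'\subseteq\Q^{(\delta)}$, then $B+B'$ is a common
extension of $B$ and $B'$, and $(B+B')|\delta=B'$.
\end{lemma}

\begin{proof}
For $B\subseteq B'\subseteq B''$ the modular law gives
\[
(B'+B''|\gamma)/(B+B''|\gamma)\cong B'/(B+B'|\gamma).
\]
This proves (a), since a group filtered by free groups is free. For (b), the
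quotient $B/(B|\delta+B|\gamma)$ is $B/(B|\max(\gamma,\delta))$. For
$\gamma\leq\delta$, the group $(B'|\delta)/(B|\delta+B'|\gamma)$ embeds in
$B'/(B+B'|\gamma)$.

For (c), put $B''=B+B'$. Clearly $B''|\delta=B'$. Then
$B''/(B'+B''|\gamma)\cong B/(B|\max(\gamma,\delta))$. Also
$B''/(B+B''|\gamma)$ is $0$ if $\gamma\geq\delta$, and is
$B'/(B|\delta+B'|\gamma)$ if $\gamma<\delta$.
\end{proof}

A partial lift of a character extends across any free quotient. So for
$B\sqsubseteq B'$, $\delta\in S$ and any character of $B'$,
\begin{equation}\label{glue}
\text{lifts on $B$ and on $B'|\delta$ which agree on $B|\delta$ extend
jointly to $B'$.}
\end{equation}

Let $A$ be the union of a generic subset of $P_0$. It contains every
$e_\zeta$, because $B\sqsubseteq B\oplus\Z e_\zeta$ when $\zeta$ is outside
the support of $B$. We now add lifts of characters of $A$.

A \emph{precondition} is a tuple $p=(B^p,\psi_i^p:i\in a^p)$, where
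$B^p\in P_0$, $a^p$ is a set of fewer than $\mu$ ordinals, and
$\psi_i^p\in\Hom(B^p,\Q)$. The members of $a^p$ are the \emph{columns} of $p$.
Put $p\leq q$ if $B^p\sqsubseteq B^q$, $a^p\subseteq a^q$ and
$\psi_i^p\subseteq\psi_i^q$ for $i\in a^p$. Let $p\res I$ be obtained by
omitting the columns outside $I$.

\begin{definition}
An \emph{iteration} of length $\Omega$ is given recursively by sets
$I_i\subseteq i$ and names $\dot\chi_i$, for $i<\Omega$. Call
$I\subseteq\Omega$ \emph{closed} if $I_i\subseteq I$ for all $i\in I$. We
require that $I_i$ be closed, and that $\dot\chi_i$ be a $P_{I_i}$-name for a
character of $A$. For closed $I$, the poset $P_I$ consists of the
preconditions $p$ with $a^p\subseteq I$ such that, for each $i\in a^p$,
$p\res I_i$ belongs to $P_{I_i}$ and forces that $\psi_i^p$ lifts
$\dot\chi_i\res B^p$. We write $P$ for $P_\Omega$.
\end{definition}

The iteration which produces our groups will have $I_i=i$. Other choices are
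needed only to form a product of two copies in Section \ref{new}.

By Lemma \ref{groups}(a), the union of a continuous increasing chain of fewer
than $\mu$ conditions is a condition above them. So $P$ is
$\mu$-strategically closed and adds no sequences of length $<\mu$. Closing
off in $\omega$ steps also shows that, for any name $\dot\chi$ for a
character, the conditions $q$ which decide $\dot\chi\res B^q$ are dense.

\begin{lemma}\label{complete}
{\rm (a)} Let $R\subseteq P$ have cardinality $<\mu$, let
$\beta\leq\beta'\leq\Omega$, and let $q\in P_\beta$ extend $r\res\beta$ for all
$r\in R$. Suppose that the following holds for each $i\in[\beta,\beta')$: if
$q'\in P_i$ extends $q$ and all the $r\res i$, and decides
$\dot\chi_i\res B^{q'}$, then the maps $\psi_i^r$ $(r\in R$, $i\in a^r)$ have
a common extension to a lift on $B^{q'}$. Then $q$ has an extension in
$P_{\beta'}$ above all the $r\res\beta'$.

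{\rm (b)} If $I$ is closed and $p\in P$, then $p$ is compatible with every
$q\in P_I$ extending $p\res I$. Hence $P_I$ is a complete suborder of $P$.
\end{lemma}

\begin{proof}
Use induction on $\Omega$. By (b) for shorter iterations, each $\dot\chi_i$
can be read as a $P_i$-name, and what a condition forces about it is already
forced by its restriction to $I_i$. For (a), run through the members $i$ of
$[\beta,\beta')\cap\bigcup_{r\in R}a^r$ in increasing order. At $i$, extend
the current condition to a $q'$ as in the hypothesis, and adjoin the lift as
column $i$. Take unions at limits.

For (b), apply (a) with $R=\{p,q\}$, starting from $B^q\in P_0$. In each
column there is a largest prescribed lift, and it extends across a free
quotient.
\end{proof}

In the same way any column can be added to a condition. So a generic
$G\subseteq P$ gives lifts $\psi_i:A\to\Q$ of all the $\chi_i$. Write
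$G_\beta=G\cap P_\beta$.

By a \emph{model} we mean an elementary submodel $M$ of a fixed large
$H(\vartheta)$ which has cardinality $\mu$, includes $\mu+1$, contains $S$ and
the iteration, and is closed under sequences of length $<\mu$. Then
$\delta_M=M\cap\lambda$ has cofinality $\mu$ and lies in $S$. Put
\[
p|M=\bigl(B^p|\delta_M,\ \psi_i^p\res(B^p|\delta_M):i\in a^p\cap M\bigr).
\]
This is a precondition, it belongs to $M$, and $p|M\leq p$. The operation
preserves the order and fixes the conditions in $M$.

\begin{lemma}\label{amalg}
Let $M$ be a model.

{\rm (a)} A condition $p$ is compatible with every condition $t\in M$ such
that $t\geq p|M$.

{\rm (b)} For every $p\in G$ there is $t\in G\cap M$ with $t\geq p|M$.

{\rm (c)} $P$ has the $\lambda$-chain condition.
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{complete}(a), starting from $B^p+B^t$. A column
common to $p$ and $t$ lies in $M$, so its two lifts agree on
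$B^p\cap B^t=B^p|\delta_M$.

For any $p'\geq p$, elementarity gives a condition $t\in M$ above $p'|M$. So
(b) follows from (a) by density. Finally, let an antichain belong to $M$ and
contain $p$. By elementarity it has a member $t\in M$ above $p|M$, and then
$p=t$ by (a). Since every antichain belongs to some model, this proves (c).
\end{proof}

\section{The new homomorphisms}\label{new}

Call $J\subseteq\lambda$ \emph{large} if $|J\cap[\delta,\delta+\mu)|=\mu$ for
all sufficiently large $\delta<\lambda$. A large set can be partitioned into
$\lambda$ large sets. Put $A_J=A\cap\Q^{(J)}$. We also write $\psi_i$ for its
restriction to $A_J$.

\begin{theorem}\label{leading}
Let $J\in V$ be large, and let $h:A_J\to\Q$ be a homomorphism in $V[G]$.

{\rm (a)} If $h\in V[G_0]$ and $\bar h=0$, then $h=0$.

{\rm (b)} If $\bar h\in V[G_\beta]$ and $h\notin V[G_\beta]$, then there are
$i\geq\beta$ and an integer $d\neq0$ such that $h\notin V[G_i]$ and
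$h-d\psi_i\in V[G_i]$.
\end{theorem}

Fix $J$ and a name for $h$. A finite set of conditions with a common extension
\emph{decides} $h(x)$ if all its common extensions force the same value. In
$V[G]$, say that $h$ is \emph{$\alpha$-small} if there is $T\subseteq P$ in
$V$, with $|T|\leq\mu$, such that each $h(e_\zeta)$, $\zeta\in J$, is decided
by a finite subset of $G_\alpha\cup(G\cap T)$. Homomorphisms in $V[G_\alpha]$
are $\alpha$-small.

\begin{definition}\label{pieces}
A \emph{piece of level $\beta$} is a triple $(r^0,r^1,x)$ such that
$r^0,r^1\in P$, $r^0\res\beta\leq r^1\res\beta$, and $x=e_\zeta\in B^{r^0}$ for
some $\zeta\in J$. It lies \emph{over $(p,M)$} if $r^0|M\leq p$ and
$r^1|M\leq p$.

Such a piece is a \emph{$(\beta,d)$-switch}, for an integer $d\neq0$, if for
some $c$ each $r^j$ forces $h(x)=c+jd$. It is a \emph{$\beta$-absorber} if:

{\rm (i)} $\{r^0,p\}$ and $\{r^1,p\}$ decide $h(x)$, with the same value;

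{\rm (ii)} some $f\in(B^{r^1})^*$ vanishes on $B^{r^1}|\delta_M$ and has
$f(x)=1$;

{\rm (iii)} either $r^0=r^1$ and $r^1|M\leq p\res\beta$ (\emph{first kind}), or
$r^0,r^1\in P_{\beta+1}$ and $\psi_\beta^{r^1}(x)=\psi_\beta^{r^0}(x)+1$
(\emph{second kind}).
\end{definition}

A switch lets us change a value of $h$ after the columns below $\beta$ have
been fixed. An absorber lets us adjust the columns from $\beta$ on without
changing the value of $h$.

Pieces of a given sort are \emph{available over $p$} if one exists over
$(p,M)$ for every model $M$ containing $p$. They are then available over all
extensions of $p$. To prove availability it suffices to find one such piece
for a single model $M$ which contains $p$, $\beta$, $J$ and the name for $h$.
Indeed, the definitions use only the pair $(\delta_M,M\cap\Omega)$. They make
sense for any pair in $S\times[\Omega]^{\leq\mu}$, and become weaker as the
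pair decreases. If some pair admitted no such piece, then by elementarity
this would be true of a pair in $M$, which is impossible.

\begin{lemma}\label{avail}
In each of the following cases the indicated pieces are available over some
extension of $p$.

{\rm (a)} If $p$ forces that $h$ is $\alpha$-small: $\alpha$-absorbers of the
first kind.

{\rm (b)} If $p$ forces that $h$ is $(\beta+1)$-small and
$\bar h\in V[G_\beta]$: $\beta$-absorbers of the second kind for
$h-d\psi_\beta$, for some integer $d$.

{\rm (c)} If $p$ forces that $h$ is not $\beta$-small and
$\bar h\in V[G_\beta]$: $(\beta,d)$-switches, for some $d$.
\end{lemma}

\begin{proof}
Extend $p$ to fix the witness $T$ in (a) and (b), and a $P_\beta$-name
$\dot\chi$ for $\bar h$ in (b) and (c). Take a model $M$ containing all the
data, so that $T\subseteq M$.

(a) Let $x=e_\zeta$ with $\zeta\in J\setminus\delta_M$, and take a generic $G$
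containing $p$ and $B^p\oplus\Z x$. Choose $s\in G$ above these two conditions
and above a finite subset of $G_\alpha\cup(G\cap T)$ deciding $h(x)$. Put
$r=s\res\alpha$, and choose $t\in G\cap M$ above $s|M$. Then $t\geq p$, the
pair $\{r,t\}$ decides $h(x)$, and $r|M\leq t\res\alpha$. The functional $f$
exists because $B^r/(\Z x\oplus B^r|\delta_M)$ is free. So $(r,r,x)$ is an
absorber over $(t,M)$.

(b) Argue as in (a) with $\alpha=\beta+1$, choosing $s$ to have column $\beta$
and to decide $\dot\chi(x)$. This gives $r^0$, $t$ and $f$. Let $r'$ be
obtained from $r^0$ by adding $f$ to column $\beta$. It is a condition, and
$r'|M=r^0|M\leq t$, so it is compatible with $t$. Repeat the argument in a
generic containing $r'$ and $t$, to get $r^1\geq r'$ and $t'\geq t$. The two
values decided for $h(x)$ differ by an integer $d$, since
$r^0\res\beta\leq r^1\res\beta$ and $r^0\res\beta$ decides $\dot\chi(x)$. Then
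$(r^0,r^1,x)$ is an absorber for $h-d\psi_\beta$ over $(t',M)$.

(c) In a generic $G$ containing $p$, choose $x=e_\zeta$ such that no finite
subset of $G_\beta\cup(G\cap M)$ decides $h(x)$. Let $r^0\in G$ extend $p$,
contain $x$ and decide $h(x)$. Let $t\in G\cap M$ extend $r^0|M$. Some common
extension $r^1$ of $r^0\res\beta$ and $t$ forces a different value for $h(x)$.
As in (b), the difference is an integer. Choose a condition $t'\in M$ above
$r^1|M$. Since $r^0|M\leq t\leq r^1|M$, we have a switch over $(t',M)$.
\end{proof}

The next claim will be proved in Section \ref{ladder}.

\begin{claim}\label{kill}
{\rm (a)} If $p$ forces $\bar h=0$, and $0$-absorbers of the first kind are
available over $p$, then $p$ forces $h=0$.

{\rm (b)} Let $\theta<\mu$ be infinite and regular, and let
$(\beta_\xi)_{\xi<\theta}$ be non-decreasing with supremum $\beta$. Suppose
that $p$ forces $\bar h\in V[G_{\beta_0}]$, and that for each $\xi$ there is
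$d_\xi$ such that $(\beta_\xi,d_\xi)$-switches are available over $p$. Then
$\beta$-absorbers of neither kind are available over $p$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{leading}]
By Lemma \ref{avail}(a) and Claim \ref{kill}(a), a $0$-small homomorphism into
$\Z$ is zero. This proves (a). Next we show:
\begin{equation}\label{reduce}
\begin{gathered}
\text{if $h$ is $\alpha$-small, $\gamma<\alpha$ and $\bar h\in V[G_\gamma]$,}\\
\text{then $h-d\psi_i$ is $i$-small for some $i\in[\gamma,\alpha)$ and
$d\in\Z$.}
\end{gathered}
\end{equation}
Suppose that $p$ forces this to fail. If $\alpha=\beta+1$, extend $p$ so that
$\beta$-absorbers are available for some $h'=h-d\psi_\beta$. The reduction of
$h'$ lies in $V[G_\beta]$, and $h'$ is not $\beta$-small. So switches of level
$\beta$ for $h'$ are available over a further extension. This contradicts
Claim \ref{kill}(b), with $\theta=\omega$ and all $\beta_n=\beta$.

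If $\alpha$ is a limit, extend $p$ so that $\alpha$-absorbers of the first
kind are available. If $\cf\alpha\geq\mu$, then $p\res\alpha=p\res\beta$ for
some $\beta\in[\gamma,\alpha)$. The absorbers are then $\beta$-absorbers, and
we reach a contradiction as before. If $\cf\alpha=\theta<\mu$, choose
$(\beta_\xi)_{\xi<\theta}$ increasing and cofinal in $[\gamma,\alpha)$. Apply
Lemma \ref{avail}(c) to each $\beta_\xi$ along a continuous chain of
conditions. The union of this chain contradicts Claim \ref{kill}(b). This
proves (\ref{reduce}).

We now prove by induction on $\alpha$, for all iterations at once:
\begin{equation}\label{nosmall}
\text{if $h$ is $\alpha$-small and $\bar h\in V[G_\alpha]$, then
$h\in V[G_\alpha]$.}
\end{equation}
Suppose first that $\bar h=0$. We have already treated $\alpha=0$. For
$\alpha>0$, (\ref{reduce}) and the induction hypothesis give
$h-d\psi_i\in V[G_i]$ for some $i<\alpha$. Hence $h\in V[G_\alpha]$.

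For the general case, let $p$ force that $h$ is a counterexample, with a fixed
$P_\alpha$-name for $\bar h$. Form an iteration $P'$ by appending to $P$ a
second copy of the columns in $[\alpha,\Omega)$. The sets $I_i$ and the names
$\dot\chi_i$ are copied by the map which fixes the columns below $\alpha$.
The conditions of $P'$ are exactly the pairs $(r,s)\in P\times P$ with
$r\res\alpha=s\res\alpha$. If $q\in P_\alpha$ extends $r\res\alpha$ and
$s\res\alpha$, then Lemma \ref{complete}(a) gives such a pair above $q$, $r$
and the copy of $s$. So $P'$ is equivalent to
\[
P_\alpha*\bigl((P/G_\alpha)\times(P/G_\alpha)\bigr).
\]
A generic containing $(p,p)$ gives generics $G^1,G^2$ for $P$, mutually
generic over $V[G_\alpha]$, and two interpretations $h^1,h^2$ of the name.
The difference $h^1-h^2$ takes values in $\Z$ and is $\alpha$-small for $P'$.
By the first case it lies in $V[G_\alpha]$. Thus
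$h^1\in V[G^1]\cap V[G^2]=V[G_\alpha]$, a contradiction.

To obtain (b), apply (\ref{reduce}) to the least $\alpha$ with
$h\in V[G_\alpha]$, and then apply (\ref{nosmall}) to $h-d\psi_i$.
\end{proof}

\section{Proof of Claim \ref{kill}}\label{ladder}

The plan is to adjoin relations to $A$ which make $h$ solve a critical system.
We begin with the group-theoretic part.

Fix a critical system of length $\theta<\mu$, and a group $B_*\in P_0$
extending $B^p$. Suppose that for each $\xi<\theta$ we are given a finite
list, \emph{row $\xi$}, of sorts of pieces available over $p$, beginning with
an absorber. Enumerate all the entries, row after row, in order type $\theta$.

We can find $\delta^*\in E$ and an increasing sequence of models $N_\sigma$
$(\sigma<\theta)$, with $N_\sigma\in N_{\sigma+1}$ and
$\sup_\sigma\delta_{N_\sigma}=\delta^*$, such that $N_0$ contains $B_*$ and any
other given data. To do so, take a continuous $\in$-chain of length $\lambda$
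whose successor terms are models, and use the stationarity of $E$ in
cofinality $\theta$. Choose a piece
$(r_\sigma^0,r_\sigma^1,x_\sigma)\in N_{\sigma+1}$ of the $\sigma$th sort over
$(p,N_\sigma)$. Then:
\begin{equation}\label{private}
\text{a column of a piece, if not in $a^p$, lies neither in $N_0$ nor in
another piece.}
\end{equation}

Let $B_\sigma$ be the group of $r_\sigma^1$, and put
$B^-=B_*+\sum_\sigma B_\sigma$. By Lemma \ref{groups}(a) and (c), $B^-$ is in
$P_0$ and extends $B_*$ and each $B_\sigma$. Moreover
\begin{equation}\label{sum}
B^-/B_*=\bigoplus_{\sigma<\theta}B_\sigma/(B_\sigma|\delta_{N_\sigma}),
\qquad B_\sigma|\delta_{N_\sigma}\subseteq B^p .
\end{equation}

Take any $b_\xi\in B_*\cap\Q^{(J)}$, and let $v_\xi$ be the sum of $b_\xi$ and
the elements $x_\sigma$ in row $\xi$. Identify the unknowns $z_\tau$ with
distinct $e_\zeta$, where $\zeta\in J\cap[\delta^*,\delta^*+\mu)$. Let $B^+$ be
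generated by $B^-$, the $z_\tau$, and the elements
\begin{equation}\label{row}
w_\xi=(k_\xi(z)-v_\xi)/\ell_\xi\qquad(\xi<\theta).
\end{equation}
These are defining relations for $B^+$ over $B^-$. Indeed, the group which
they define is an extension of $B^-$ by $F_\theta$, so it is torsion-free and
embeds in $\Q^{(\lambda)}$. It also follows that $B^+|\delta^*=B^-$.

A \emph{dual family} consists of functionals $g_\xi\in(B^-)^*$, for
$\eta\leq\xi<\theta$ and some $\eta<\theta$, with two properties. Each element
of $B^-$ is killed by all but finitely many of them; and $g_\xi(v_{\xi'})$ is
$1$ for $\xi'=\xi$ and $0$ for all other $\xi'<\theta$. By (\ref{sum}), the
functional $f$ of the first absorber in row $\xi$ extends to
$f_\xi\in(B^-)^*$ vanishing on $B_*$ and on the other $B_\sigma$. Every final
segment of $(f_\xi)_{\xi<\theta}$ is a dual family.

\begin{lemma}\label{block}
If $K$ is the common kernel of a dual family, then $B^+/K$ is free. The group
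$B^+$ is in $P_0$, and it extends $B_*$ and every $B_\sigma$.
\end{lemma}

\begin{proof}
We have $B^-=K\oplus\bigoplus_{\xi\geq\eta}\Z v_\xi$, and $v_\xi\in K$ for
$\xi<\eta$. Eliminating the $v_\xi$ with $\xi\geq\eta$ by (\ref{row}) gives
$B^+/K\cong F_\eta\oplus\bigoplus_{\xi\geq\eta}\Z w_\xi$, which is free.

Let $B$ be $B_*$ or some $B_\sigma$, and let $\gamma\in S$. Then
$\gamma\neq\delta^*$. If $\gamma>\delta^*$, then $B^+|\gamma=B^+$. If
$\gamma<\delta^*$, the common kernel $K$ of some final segment of $(f_\xi)$
contains $B+B^-|\gamma=B+B^+|\gamma$. The quotient of $K$ by this subgroup is
free, since $B\sqsubseteq B^-$. As $B^+/K$ is free, so is
$B^+/(B+B^+|\gamma)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{kill}{\rm (a)}]
Otherwise we may extend $p$ to force $h(u)=d\neq0$ for some
$u\in B^p\cap\Q^{(J)}$. Use the system $z\equiv c_n\pmod{\ell_n}$, with primes
not dividing $d$. Let $B_*=B^p$, and let each row consist of one absorber.
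Choose $b_n\in\Z u$ so that the value decided for $h(v_n)$ is congruent to
$c_n$ modulo $\ell_n$.

No column occurs in two of the conditions $p,r_0^1,r_1^1,\dots$. So by Lemma
\ref{complete}(a) they have a common extension above $B^+$. By (\ref{row}) it
forces that $h(z)$ solves the system, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim \ref{kill}{\rm (b)}]
Suppose that $\beta$-absorbers of one of the two kinds are available. Extend
$p$ to force $\bar h=\dot\chi$ for a $P_{\beta_0}$-name $\dot\chi$. If
$\theta>\omega$, pass to a cofinal subsequence on which $d_\xi$ is constant. In
either case there is a critical system of length $\theta$ with
$\ell_\xi\nmid d_\xi$ for all $\xi$.

\smallskip
\emph{The relations.}
Choose a continuous $\in$-chain $(M_\xi)_{\xi\leq\theta}$ of elementary
submodels of cardinality $\mu$, containing all the data, such that $M_\xi$ is a
model for non-limit $\xi$ and
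\[
\delta_\xi=M_\xi\cap\lambda\in S\qquad\text{for all }\xi\leq\theta .
\]
To get it, start with a continuous chain of length $\mu$ whose successor terms
are models. Since $E$ does not reflect at points of cofinality $\mu$, a club
of its terms avoid $E$. Pass to a subsequence whose limit terms are in this
club.

Let $y_\xi=e_\zeta$ for some $\zeta\in J\cap[\delta_\xi,\delta_{\xi+1})$. Carry
out the construction above with $M_\theta\in N_0$ and
\[
B_*=B^p\oplus\bigoplus_{\xi<\theta}\Z y_\xi,\qquad b_\xi=y_\xi .
\]
Let row $\xi$ consist of $\ell_\xi-1$ absorbers and $\ell_\xi-1$
$(\beta_\xi,d_\xi)$-switches.

We shall \emph{set} each piece by choosing one of its two conditions. Our
\emph{commitments} are the conditions chosen so far, together with
$r_\sigma^1\res\beta'$ for each piece, where $\beta'$ is its level. The latter
extends $r_\sigma^0\res\beta'$, so it leaves both choices open.

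Put $\beta^-_\xi=\sup_{\varepsilon<\xi}\beta_\varepsilon$. We construct
continuous increasing sequences $(t_\xi)_{\xi\leq\theta}$ and
$(q_\xi)_{\xi\leq\theta}$, with $t_0=p$ and $q_0=B^+$, such that at stage $\xi$:
\begin{itemize}
\item the switches in the rows before $\xi$ have been set;
\item $t_\xi\in P$ has its group inside $\Q^{(\delta_\xi)}$ and its columns in
$M_\xi$;
\item $q_\xi\in P_{\beta^-_\xi}$ extends the restrictions to $\beta^-_\xi$ of
$t_\xi$ and of all commitments.
\end{itemize}

\smallskip
\emph{Filling in a column.}
At stage $\xi\leq\theta$ we shall apply Lemma \ref{complete}(a) to $q_\xi$,
with $R$ consisting of $t_\xi$ and the commitments. Let $i$ and $q'$ be as in
that lemma. If $i\notin a^p$, then by (\ref{private}) column $i$ is prescribed
only by $t_\xi$ or only by one piece, and the lift extends across a free
quotient.

Suppose that $i\in a^p$. Extend $\psi_i^{t_\xi}$ to a lift $\psi$ on
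$B^{q'}|\delta_\xi$. By (\ref{glue}), it suffices to find a lift on $B^+$ which
respects the commitments and agrees with $\psi$ on
$B^+|\delta_\xi=B_*|\delta_\xi$. There is such a lift on $B^-$. Namely, extend
from $B_*|\delta_\xi$ to $B_*$. On each $B_\sigma$, use (\ref{glue}) to combine
$\psi_i^p\res(B_\sigma|\delta_{N_\sigma})$ with the commitment, if there is
one. These choices fit together by (\ref{sum}).

Now restrict this lift to the common kernel $K$ of a dual family, and extend it
to $B^+$ by Lemma \ref{block}. This succeeds provided $K$ contains
$B_*|\delta_\xi$ and every $B_\sigma$ whose piece prescribes column $i$. There
is a suitable family in the following two cases.

(I) $\xi<\theta$ and $i<\beta_\xi$. Use the coefficients of the
$y_\varepsilon$, for $\xi\leq\varepsilon<\theta$.

(II) $\xi=\theta$, and either $i>\beta$, or $i=\beta$ and the absorbers are of
the first kind. Since $i\in a^p$, Definition \ref{pieces}(iii) shows that no
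absorber has column $i$. Use $(f_\varepsilon)_{\varepsilon<\theta}$.

\smallskip
\emph{The recursion.}
At stage $\xi<\theta$, use (I) to extend $q_\xi$ to $q\in P_{\beta_\xi}$ above
the restrictions of $t_\xi$ and of the commitments. At stage $0$, also let $q$
decide $\dot\chi$ on all the $z_\tau$ and $w_\varepsilon$. Fix rational
representatives $z'_\tau$ and $w'_\varepsilon$ of these values.

The conditions $q$ and $t_\xi$ are compatible. By elementarity there is
$t_{\xi+1}\in M_{\xi+1}$ which extends $t_\xi$ and $q|M_{\xi+1}$ and decides
$h(y_\xi)$. By Lemma \ref{amalg}(a), there is $q_{\xi+1}\in P_{\beta_\xi}$ above
$q$ and $t_{\xi+1}\res\beta_\xi$.

The eventual value of $h(v_\xi)$ now depends only on the switches in row $\xi$,
and each of them can change it by $d_\xi$. Since $\ell_\xi\nmid d_\xi$, we can
set them so that
\begin{equation}\label{target}
h(v_\xi)-k_\xi(z')+\ell_\xi w'_\xi\equiv c_\xi\pmod{\ell_\xi},
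\end{equation}
provided the left side is an integer. If it is not, set them arbitrarily.

At a limit $\xi\leq\theta$ take unions. We must check that
$B^{t_\xi}\sqsubseteq B^{q_\xi}$. For $\varepsilon<\xi$ we have
\[
B^{q_\varepsilon}|\delta_{\varepsilon+1}\subseteq B^{t_{\varepsilon+1}}
\subseteq B^{q_{\varepsilon+1}}|\delta_{\varepsilon+1}.
\]
So $B^{t_\xi}=B^{q_\xi}|\delta_\xi$, and the assertion holds because
$\delta_\xi\in S$.

\smallskip
\emph{The last stage.}
We now have $q_\theta\in P_\beta$. If the absorbers are of the second kind, we
must set them and fill in column $\beta$, which belongs to $a^p$. Extend
$q_\theta$ to $q'\in P_\beta$ deciding $\dot\chi_\beta\res B^{q'}$. For any
setting, the procedure above gives a lift on $B^-$. Choose lifts at the
$z_\tau$ as well. The value at $w_\xi$ given by (\ref{row}) then differs from
$\chi_\beta(w_\xi)$ by an element of $\ell_\xi^{-1}\Z/\Z$. Changing one
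absorber in row $\xi$ changes the value at $v_\xi$ by $1$, and affects no other
row. So we can set the absorbers to obtain a lift on $B^+$. Extend it by
(\ref{glue}) and adjoin it as column $\beta$.

By (II) we can fill in all the remaining columns. We obtain a condition above
$B^+$, $t_\theta$, $q_\theta$ and all the chosen conditions. It forces that the
numbers $n_\tau=h(z_\tau)-z'_\tau$ and $h(w_\xi)-w'_\xi$ are integers. By
(\ref{row}), the left side of (\ref{target}) is then an integer congruent to
$k_\xi(n)$ modulo $\ell_\xi$. So $(n_\tau)$ solves the critical system. This
sequence lies in $V$, since $\theta<\mu$, and we have a contradiction.
\end{proof}

\section{The model}\label{model}

We can now choose the characters $\chi_i$. Part (c) of the next proposition
supplies the Whitehead groups needed at singular cardinals.

\begin{proposition}\label{regular}
There is an iteration $P$, of length and cardinality $\lambda^+$, which forces
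$2^\mu=2^\lambda=\lambda^+$ and the following.

{\rm (a)} For every $\rho\leq\lambda$ there is a torsion-free group of
cardinality $\lambda$ with zero dual and with $\nu_0=\rho$.

{\rm (b)} Some Whitehead group of cardinality $\lambda$ has a free dual of rank
$\lambda^+$.

{\rm (c)} Let $C$ be a Whitehead group with $2^{|C|}<\mu$, and let $X$ be a
subgroup of $C^*$ with $C^*/X$ divisible. Then there is a Whitehead group
$W\supseteq C$ of cardinality $\lambda$ such that the restriction map
$W^*\to C^*$ has image $X$ and has a kernel of cardinality $\lambda^+$.

{\rm (d)} $(*)_\mu$ and $(*)_\lambda$ hold.
\end{proposition}

\begin{proof}
Work first in $V[G_0]$, and let $J\in V$ be large. The group $A_J$ is
$\aleph_1$-free, and $A_J^*=0$ by Theorem \ref{leading}(a). So
$\Ext(A_J,\Z)\neq0$ by (\ref{modp}). If $J$ is partitioned into large sets
$J_\gamma$, then $\Ext(A_J,\Z)$ maps onto
$\prod_\gamma\Ext(A_{J_\gamma},\Z)$. A product of $\lambda$ non-zero divisible
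groups has rank at least $2^\lambda$. Hence $\nu_0(A_J)>\lambda$ for every such
$J$.

Choose an extension of $\Z$ by $A_{J_\gamma}$ of infinite order, for each of
$\mu$ values of $\gamma$. Their direct sum is the restriction of an exact
sequence $0\to\Z^{(\mu)}\to W'\to A_J\to0$, whose connecting map
$\Z^\mu\to\Ext(A_J,\Z)$ is injective. For any $C$ as in (c), push out along an
epimorphism $\Z^{(\mu)}\to C$. We obtain
\begin{equation}\label{extension}
0\to C\to W\to A_J\to0,\qquad\text{with }C^*\to\Ext(A_J,\Z)\text{ injective}.
\end{equation}

There are at most $\lambda$ cardinals $\rho$ as in (a), and at most $\mu$ pairs
$(C,X)$ as in (c) up to isomorphism. Assign disjoint large sets $J$ to all of
them, including the pair $(0,0)$. For each of these $J$ choose an epimorphism
$\epsilon_0$ from $\Ext(A_J,\Z)$ onto a divisible group $D$, as follows. For
$\rho$, let $D=\Q^{(\rho)}$. For $(C,X)$, let $D=C^*/X$, fix a sequence
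(\ref{extension}), and let $\epsilon_0$ extend the quotient map $C^*\to D$.

We define the iteration recursively, with $I_i=i$. Let $\mathcal E_i$ be
$\Ext(A_J,\Z)$ as computed in $V[G_i]$. For each $J$ we also define maps
$\epsilon_i:\mathcal E_i\to D$ in $V[G_i]$. They are to commute with the
natural maps $\mathcal E_j\to\mathcal E_i$ and to satisfy
$\epsilon_i[\chi_i\res A_J]=0$.

Suppose this has been done below $i$. By Theorem \ref{leading}(b), a non-zero
element of $\mathcal E_j$ which vanishes in $\mathcal E_i$ becomes a multiple
of $[\chi_k\res A_J]$ in $\mathcal E_k$, for some $k\in[j,i)$. So it is killed
by $\epsilon_j$. The earlier maps therefore define a homomorphism on a subgroup
of $\mathcal E_i$. Since $D$ is divisible, this extends to $\epsilon_i$.

The same argument shows that the kernel of $\mathcal E_0\to\mathcal E_i$ has a
filtration of length $i$ with cyclic factors. For $i<\lambda^+$ it thus has
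cardinality at most $\lambda$. So $\mathcal E_i$ has rank $>\lambda$, and
$\ker\epsilon_i$ has elements of infinite order.

For each $J$ choose a character of $A_J$ whose class is in $\ker\epsilon_i$.
If $J$ is assigned to a cardinal $\rho$, require also that the class have
infinite order. Let $\chi_i$ be a character of $A$ extending all of these; the
sum of the $A_J$ is direct. Each $P_i$ with $i<\lambda^+$ has cardinality
$\lambda$, and by the chain condition every character in $V[G]$ appears at
some stage $i<\lambda^+$. By the usual bookkeeping we arrange that every
character of every $A_J$ is considered at a stage when it exists, and is chosen
then if it meets the requirements.

In $V[G]$ the maps $\epsilon_i$ combine to an epimorphism
$\epsilon:\Ext(A_J,\Z)\to D$. Counting names gives $2^\lambda=\lambda^+$. By
density, the $\psi_i$ have distinct restrictions to $\{e_\zeta:\zeta<\mu\}$, so
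$2^\mu=\lambda^+$.

If $J$ is assigned to $\rho$, the bookkeeping makes $\ker\epsilon$ a torsion
group, so $\nu_0(A_J)=\rho$. A non-zero $h\in A_J^*$ would give, by Theorem
\ref{leading}, an $i$ and a $d\neq0$ with $d[\chi_i\res A_J]=0$ in
$\mathcal E_i$. This was excluded, and (a) follows.

If $J$ is assigned to $(C,X)$, then $\epsilon$ is an isomorphism. The
connecting map of (\ref{extension}) is therefore onto, with kernel $X$. Hence
$W$ is a Whitehead group and $W^*$ has image $X$. The kernel $A_J^*$ has
cardinality $2^\lambda$, by Lemma \ref{count} and (\ref{modp}). This proves
(c). For the pair $(0,0)$, the group $A_J$ is itself Whitehead. By Theorem
\ref{leading}, the groups $A_J^*\cap V[G_i]$ form a continuous chain, starting
at $0$, with torsion-free cyclic factors. So $A_J^*$ is free, which proves (b).

For (d), let $\theta\in\{\mu,\lambda\}$. In $V$ choose a non-reflecting
stationary set $E'\subseteq\theta$ of ordinals of cofinality $\omega$. For each
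$\gamma\in E'$ choose an increasing sequence $(\eta_\gamma(n))_{n<\omega}$ of
successor ordinals cofinal in $\gamma$. Given distinct primes $\ell_n$,
consider the system
\[
z_\gamma-x_{\eta_\gamma(n)}\equiv\lfloor\psi_0(e_{\gamma+n})\rfloor
\pmod{\ell_n}\qquad(\gamma\in E',\ n<\omega),
\]
ordered lexicographically. Its group $F_\theta$ is the usual group of a ladder
system on a non-reflecting set, and so is $\theta$-free (see
\cite[\S VII.1]{EM}). For $\eta<\theta$, the group $F_\eta$ is the direct sum
of a free group and a subgroup of $F_\theta$ of cardinality $<\theta$. Hence it
is free.

Suppose $p$ forces that $\dot g$ is a solution, where $0\in a^p$. Take an
elementary submodel $N$ containing the data, with $N\cap\theta=\gamma\in E'$.
Choose an increasing sequence of extensions of $p$, each in $N$, deciding the
values $\dot g(x_{\eta_\gamma(n)})$. Its union has no $\gamma+n$ in its
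support. By Lemma \ref{complete} we can extend it so as to give the numbers
$\psi_0(e_{\gamma+n})$ any integer parts we wish. Choose them so that
$\dot g(z_\gamma)$ must be congruent alternately to $0$ and $1$ modulo
$\ell_n$. This is impossible, so the system is critical.
\end{proof}

To obtain the model, start with a model of V = L which has no inaccessible
cardinals. Iterate the forcings of Proposition \ref{regular} through all the
cardinals $\mu=\aleph_\alpha$ with $\alpha$ odd, taking inverse limits. We use
the standard facts about such reverse Easton iterations \cite{C}. In
particular, the part from stage $\mu$ on is $\mu$-strategically closed, and the
extension satisfies ZFC.

The assumptions of Section \ref{basics} are verified by induction. Each stage
preserves cardinals, by strategic closure and the chain condition. The forcing
before stage $\mu$ has a dense subset of cardinality at most $\mu$, so it
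leaves $2^\mu=\mu^+$ and $2^{\mu^+}=\mu^{++}$. If there is an immediately
preceding stage, it gives $\mu^{<\mu}=\mu$. Suppose instead that
$\mu=\kappa^+$ with $\kappa$ singular. Then every sequence of ordinals of
length $<\kappa$ is added by an initial segment of cardinality $<\kappa$. It
follows that $\kappa^+$ is preserved, that $\kappa$ remains a strong limit, and
that $2^\kappa=\kappa^{\cf\kappa}=\kappa^+$. Finally, every uncountable regular
$\theta<\mu$ belongs to an earlier pair, so $(*)_\theta$ holds by Proposition
\ref{regular}(d).

The stages after $\mu$ add no subsets of $\mu^+$. So all the conclusions of
Proposition \ref{regular} hold in the final model. Every successor cardinal
$\kappa>\omega$ belongs to one of the pairs $(\mu,\lambda)$, and
$2^\kappa=2^\lambda=\lambda^+$. By Lemma \ref{count} and (\ref{modp}), parts
(a) and (b) of the proposition give the assertions of Theorem \ref{main} for
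such $\kappa$. The other eligible cardinals are the singular cardinals of
uncountable cofinality, and for them $2^\kappa=\kappa^+$. In the same way, the
rest of Theorem \ref{main} follows from Theorem \ref{singular}.

We record one more property of the model. For singular $\kappa$,
\begin{equation}\label{La}
\mathcal P(\kappa)\subseteq L[a]\quad\text{whenever $a\subseteq\kappa$ codes an
enumeration of $H(\kappa)$.}
\end{equation}
Indeed, relative to $a$, a subset of $\kappa$ is coded by a sequence of
$\cf\kappa$ ordinals. That sequence is added by an initial segment of the
iteration whose generic is coded in $H(\kappa)$.

\section{Proof of Theorem \ref{singular}}\label{sing}

We work in the model just constructed, and do no more forcing. Let $\kappa$ be
singular with $\theta=\cf\kappa>\omega$. Choose cardinals $\kappa_j$
$(j<\theta)$, cofinal in $\kappa$, as follows. Let $\kappa_0=2^\theta$. Let
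$\kappa_{j+1}=\lambda^+$ for one of our pairs $(\mu,\lambda)$ with
$2^{\kappa_j}<\mu<\kappa$. At limits let
$\kappa_\delta=2^{\sup_{j<\delta}\kappa_j}$. Then $\kappa_j^\theta=\kappa_j$ for
all $j$.

From now on a \emph{system} is an inverse system $X=(X_j)_{j<\theta}$ of
groups, with maps written $x\mapsto x\res i$. For a limit $\delta\leq\theta$, a
\emph{cocycle of length $\delta$} is a family $c_{ik}\in X_i$ $(i<k<\delta)$
satisfying $c_{il}=c_{ik}+c_{kl}\res i$. The length is $\theta$ unless we say
otherwise. For $b\in\prod_{j<\delta}X_j$, put
$(\partial b)_{ik}=b_k\res i-b_i$. Let $H^0(X\res\delta)$ be the kernel of
$\partial$, that is, the inverse limit. Let $H^1(X\res\delta)$ be the group of
cocycles modulo the image of $\partial$. For a successor, $H^0(X\res(j+1))$
means $X_j$.

\begin{lemma}\label{realize}
Let $X$ be a system of free groups such that:

{\rm (i)} $X_j$ has rank $\kappa_j$ for non-limit $j$, and the kernel of
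$X_{j+1}\to X_j$ contains a direct summand of $X_{j+1}$ of rank
$\kappa_{j+1}$ for every $j$;

{\rm (ii)} $X_j\to H^0(X\res j)$ has divisible cokernel for $0<j<\theta$;

{\rm (iii)} for limit $\delta<\theta$, the map $X_\delta\to H^0(X\res\delta)$ is
injective and $H^1(X\res\delta)=0$.

\noindent Then there is a torsion-free group $A$ of cardinality $\kappa$ with
$A^*\cong H^0(X)$ and $\Ext(A,\Z)\cong H^1(X)$.
\end{lemma}

\begin{proof}
First note the following. Let $K$ be torsion-free of uncountable cardinality
$\sigma$, and let $F'$ be a summand of rank $\sigma$ of a free group $F$ of
rank $\sigma$. Then there is an embedding $g:F\to K$ with $K/g(F')$ divisible.
To find it, choose independent images for a basis by recursion of length
$\sigma$, arranging that $g(F')$ meets every coset of every $mK$, $m\geq1$.

We construct a continuous chain of Whitehead groups $A_j$, with
$|A_j|\leq\kappa_j$. We also construct embeddings $X_j\subseteq A_j^*$ which
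have divisible cokernels and commute with restriction, and such that
$A_{j+1}^*\to A_j^*$ has image $X_j$. Let $A_0=\Z^{(\theta)}$, and embed $X_0$
by the preceding remark.

Given $A_j$, apply Proposition \ref{regular}(c) to $(A_j,X_j)$ to get
$A_{j+1}$. Since $X_j$ is free, $A_{j+1}^*=X_j\oplus K$, where
$|K|=\kappa_{j+1}$. Choose $g:X_{j+1}\to K$ as above, taking for $F'$ the
summand in (i). Embed $X_{j+1}$ by $x\mapsto(x\res j,g(x))$. The image of $K$
in the cokernel is divisible, and so is the quotient of the cokernel by this
image, by (ii). Hence the cokernel is divisible.

At a limit $\delta\leq\theta$, let $A_\delta$ be the union. An extension of
$\Z$ by $A_\delta$ splits over each $A_j$, and the differences of the
splittings form a cocycle in $(A_j^*)_{j<\delta}$. Conversely, a cocycle glues
the groups $\Z\oplus A_j$ into an extension. Thus $A_\delta^*$ and
$\Ext(A_\delta,\Z)$ are $H^0$ and $H^1$ of $(A_j^*)_{j<\delta}$. The quotient
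system $(A_j^*/X_j)$ has zero maps, so its $H^0$ and $H^1$ vanish. Therefore
\[
A_\delta^*\cong H^0(X\res\delta),\qquad
\Ext(A_\delta,\Z)\cong H^1(X\res\delta).
\]
For $\delta<\theta$, conditions (ii) and (iii) allow the recursion to continue.
Take $A=A_\theta$.
\end{proof}

It remains to build systems with the right $H^0$ and $H^1$. A \emph{tree} will
have height at most $\theta$ and at most $\kappa_j$ nodes on level $j$. It may
have many roots. We require that a node on a limit level be determined by its
predecessors. A \emph{cofinal} branch is one of length $\theta$.

\begin{definition}
A \emph{tower} is a continuous increasing chain of systems
$(X^\zeta)_{\zeta\leq\xi}$, with $X^0=0$, together with disjoint trees
$T^\zeta$ such that $X_j^{\zeta+1}=X_j^\zeta\oplus\Z^{(T_j^\zeta)}$. If
$t\in T^\zeta$ has predecessor $s$ on level $i$, we require that
$t\res i\in ms+X_i^\zeta$ for some $m\geq1$, with $m=1$ if $t$ lies on a
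cofinal branch. The nodes of $T^\zeta$ are said to have \emph{index} $\zeta$.
\end{definition}

If $t$ is a cofinal branch of $T^\zeta$, then $\partial t$ is a cocycle of
$X^\zeta$. Call a set $N$ of nodes \emph{saturated} if it contains all nodes
occurring in restrictions of its members, and all nodes on limit levels whose
predecessors are all in $N$. It then spans a subsystem $\langle N\rangle$. The
empty set is saturated.

\begin{lemma}\label{thread}
In a tower, $X^\xi_\delta\to H^0(X^\xi\res\delta)$ is injective for every limit
$\delta<\theta$.

Moreover, let $N$ be saturated and $\eta\leq\xi$. Let $b\in\prod_jX_j^\xi$ be
such that $\partial b$ has values in $\langle N\rangle+X^\eta$, but $b$ does
not. Then for some $\zeta\in[\eta,\xi)$ there is a non-trivial finite integral
combination $t$ of cofinal branches of $T^\zeta$ such that $b-t$ has values in
$\langle N\rangle+X^\zeta$.
\end{lemma}

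\begin{proof}
Work modulo $\langle N\rangle+X^\eta$. Define the index of a non-zero element
to be the largest index of a node occurring in it. Restriction cannot increase
the index. Finitely many nodes outside $N$ on a limit level $\delta$ have
distinct predecessors outside $N$ on all sufficiently high levels $j<\delta$.
So a non-zero element on level $\delta$ has a non-zero restriction of the same
index. With $N=\emptyset$ and $\eta=0$, this proves the first assertion.

For the second, the index of $b_j$ is defined for large $j$ and is
non-decreasing. At each limit it equals an earlier value. By Fodor's Lemma it
is eventually a constant $\zeta$. The number of nodes of index $\zeta$ in $b_j$
is non-decreasing, so it too is eventually constant, since $\theta>\omega$.
From then on the predecessor maps are bijections between these finite sets.
They define cofinal branches, along which the coefficients are constant. Let
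$t$ be the resulting combination. Modulo $\langle N\rangle+X^\zeta$, the family
$b-t$ is compatible with restriction and is eventually zero. Hence it is zero.
\end{proof}

Let $\mathcal C$ be a set of cocycles of $X^\xi$ of length $\delta$. A tree of
height at most $\delta$ \emph{codes} $\mathcal C$ if there is a bijection
$c\mapsto t^c$ from $\mathcal C$ onto its branches of length $\delta$, these
branches cover the tree, and the node $t_k^c$ determines $c_{ik}$ for all
$i<k$. We can adjoin such a tree to $X^\xi$ by the rule
\begin{equation}\label{adjoin}
t_k^c\res i=t_i^c+c_{ik},
\end{equation}
and then $\partial t^c=c$. The set of all cocycles of length $\delta$ is coded
by the tree with nodes $t_k^c=(c_{il}:i<k,\ i<l<\delta)$, provided that
$|X_i^\xi|\leq\kappa_i$ for all $i$.

If we adjoin this tree for $\delta=\theta$, then linear relations between
cocycles produce elements of $H^0$. To keep $H^0$ zero we need an independent
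set of cocycles, and a tree with no further branches. For $\xi>\theta$, call a
cocycle of $X^\xi$ \emph{old} if some positive multiple of it is cohomologous in
$X^\xi$ to a cocycle of $X^\eta$, for some $\eta\in[\theta,\xi)$. The old
cocycles form a subgroup with torsion-free quotient.

\begin{claim}\label{basis}
For any tower of length $\xi$, where $\theta<\xi<\theta^+$, some maximal set of
cocycles of $X^\xi$ which is linearly independent modulo the old cocycles is
coded by a tree.
\end{claim}

We finish the proof of Theorem \ref{singular} assuming this claim. Fix
$\rho\leq\kappa$. We construct a tower of length $\theta^+$.

\smallskip
\emph{The first $\theta$ steps.}
Choose a tree $T$ with exactly $\rho$ cofinal branches. For example, write
$\rho=\sum_{l<\theta}\rho_l$ with $\rho_l\leq\kappa_l$, and for each $l$ take
$\rho_l$ branches which coincide up to level $l$ and separate on level $l+1$.
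Let $Z_j=\Z^{(T_j)}$, with the predecessor maps. By Lemma \ref{thread},
$H^0(Z)\cong\Z^{(\rho)}$.

Let $Y_j$ be free on the pairs $(s,\delta)$ with $s\in T_j$ and
$j\leq\delta<\theta$, and put $(s,\delta)\res i=(s\res i,\delta)$. The
$\delta$-component of $Y_k$ is zero for $k>\delta$, so $H^0(Y)=0$. Also
$H^1(Y)=0$. To see this, let $c$ be a cocycle, and let the $\delta$-component
of $b_i$ be that of $-c_{ik}$ for any $k>\delta$. This does not depend on $k$.
Only finitely many components are non-zero, since a single $k$ serves for any
countable set of $\delta$'s. The cocycle identity gives $\partial b=c$.

Let $X^\theta$ be the kernel of the epimorphism $Y\to Z$ given by
$(s,\delta)\mapsto s$. Then
\[
H^1(X^\theta)\cong H^0(Z)\cong\Z^{(\rho)}.
\]
The group $X_j^\theta$ has the basis $n(s,\delta)=(s,\delta)-(s,j)$, for
$s\in T_j$ and $\delta>j$. For $i<j$ we have
\[
n(s,\delta)\res i=n(s\res i,\delta)-n(s\res i,j).
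\]
Giving $n(s,\delta)$ the index $\delta$ makes $X^\theta$ the last term of a
tower of length $\theta$. The trees of this tower have no cofinal branches.

\smallskip
\emph{The remaining steps.}
For $\theta\leq\xi<\theta^+$, let $T^\xi$ be the disjoint union of the
following trees.

(1) For each non-limit $j$, take a chain of length $j$ with $\kappa_j$ nodes
above it on level $j$. Restriction is the predecessor map.

(2) For each $0<j<\theta$ and $m\geq1$, take the tree with nodes
$t_i^x=(x_l)_{l<i}$, where $i\leq j$ and $x=(x_l)_{l<j}\in H^0(X^\xi\res j)$.
Put $t_k^x\res i=t_i^x$ for $i<k<j$, and put $t_j^x\res i=x_i+mt_i^x$ for
$i<j$.

(3) For each limit $\delta<\theta$, take the tree coding all cocycles of
$X^\xi$ of length $\delta$, with the rule (\ref{adjoin}).

(4) If $\xi>\theta$, take the tree given by Claim \ref{basis}, with the rule
(\ref{adjoin}).

Let $X=X^{\theta^+}$. Then $|X_j|\leq\kappa_j$, and any family of at most
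$\theta$ elements of $X$ lies in some earlier $X^\xi$. So (1), (2) and (3),
together with Lemma \ref{thread}, give conditions (i), (ii) and (iii) of Lemma
\ref{realize}.

Suppose that $b\in\prod_jX_j$ and that $\partial b$ has values in $X^\theta$. We
claim that $b$ does too. If not, apply Lemma \ref{thread} with $N=\emptyset$
and $\eta=\theta$ to get $\zeta$ and $t$. Only the trees in (4) have cofinal
branches, so $\zeta>\theta$. The cocycle
$\partial t=\partial b-\partial(b-t)$ is old in $X^\zeta$. But it is a
non-trivial combination of the cocycles chosen in (4), a contradiction.

It follows that $H^0(X)=H^0(X^\theta)=0$, and that $H^1(X^\theta)\to H^1(X)$ is
injective. By maximality in (4), every cocycle of $X^\xi$ with $\xi>\theta$ has
a positive multiple which is cohomologous in $X$ to a cocycle of an earlier
term. By induction on $\xi$, the cokernel of $H^1(X^\theta)\to H^1(X)$ is
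torsion. So $H^1(X)$ has rank $\rho$, and Lemma \ref{realize} proves Theorem
\ref{singular}(a).

For part (b), take $\rho=0$ and use in (4) the tree coding all cocycles of
$X^\xi$. Then $H^1(X)=0$. By Lemma \ref{thread}, the groups $H^0(X^\xi)$ form a
continuous chain, and $H^0(X^{\xi+1})/H^0(X^\xi)$ embeds in the free group on
the cofinal branches of $T^\xi$. Hence $H^0(X)$ is free. Lemma \ref{realize}
gives a Whitehead group of cardinality $\kappa$ with free dual. The rank of
the dual is $2^\kappa$, by Lemma \ref{count} and (\ref{modp}).

\section{Proof of Claim \ref{basis}}\label{coding}

We first show that oldness can be tested on a small subsystem. Let $c$ be a
cocycle of $X^\xi$, and let $N$ be any saturated set containing the nodes which
occur in $c$. Then $c$ is old if and only if
\begin{equation}\label{local}
\begin{gathered}
\text{there are $m\geq1$, $\eta\in[\theta,\xi)$ and
$b\in\textstyle\prod_j\langle N\rangle_j$}\\
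\text{such that $mc-\partial b$ has values in $X^\eta$.}
\end{gathered}
\end{equation}
One direction is trivial. For the other, suppose that $mc-\partial b$ has
values in $X^\eta$ for some $b\in\prod_jX_j^\xi$. Then $\partial b$ has values
in $\langle N\rangle+X^\eta$. If $b$ does too, discard its part in $X^\eta$.
Otherwise, Lemma \ref{thread} gives $\zeta\in[\eta,\xi)$ and a decomposition
$b=t+b'+b''$, where $b'$ has values in $\langle N\rangle$ and $b''$ has values
in $X^\zeta$. Both $\partial t$ and $\partial b''$ have values in $X^\zeta$,
and hence so does $mc-\partial b'$. This proves the equivalence. Closing off in
$\theta^+$ steps shows that $N$ can be chosen of cardinality at most
$2^\theta$.

Identify each $X_j^\xi$ with a subset of $\kappa_j$. Let $a\subseteq\kappa$
code an enumeration of $H(\kappa)$, the sequence $(\kappa_j)$, and the tower.
By (\ref{La}) and condensation, all cocycles lie in $L_{\kappa^+}[a]$. Call
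$\gamma\in(\kappa,\kappa^+)$ \emph{good} if $L_\gamma[a]$ satisfies
$\mathrm{ZFC}^-$, that is, ZFC without the power set axiom. The good ordinals
are unbounded in $\kappa^+$.

Let $\gamma$ be good and $c\in L_\gamma[a]$. This structure includes
$H(\kappa)$. It therefore contains a saturated set $N$ for $c$, with an
enumeration of length at most $2^\theta$, and every member of
$\prod_j\langle N\rangle_j$. By (\ref{local}), it decides correctly whether $c$
is old.

Let $\mathcal C$ consist of the cocycles $c$ which are independent, modulo the
old cocycles, of those preceding $c$ in the canonical well-ordering of $L[a]$.
This is a maximal independent set modulo the old cocycles. Membership of $c$ in
$\mathcal C$ is computed correctly, by a fixed formula, in every good
$L_\gamma[a]$ containing $c$.

For $c\in\mathcal C$, let $\gamma(c)$ be the least good ordinal with
$c\in L_{\gamma(c)}[a]$. Let $\Sigma_c$ be the complete theory of
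$L_{\gamma(c)}[a]$, in the language with $\in$ and constants for $a$, $c$,
$\kappa$ and every ordinal below $\kappa$. We use the same symbol for $c$ in
all these theories. Let $t_k^c$ be the set of sentences of $\Sigma_c$ in which
the constants for ordinals below $\kappa$ are all less than
$\sup_{i<k}\kappa_i$.

The sets $t_k^c$ form the $k$th level of a tree, ordered by restriction. There
are at most $\kappa_k$ of them, and at a limit level each is the union of its
predecessors. The node $t_k^c$ determines $c_{ik}$ for $i<k$. In particular,
distinct cocycles give distinct branches. It remains to show that there are no
other cofinal branches.

Let $\Sigma$ be the union of a cofinal branch. On the sentences whose ordinal
constants lie below any fixed $\kappa_j$, it agrees with some $\Sigma_c$. So
$\Sigma$ is complete and consistent, and has Skolem functions defined from the
canonical well-ordering. Let $\mathfrak M$ be its model of Skolem terms. Since
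$\cf\kappa>\omega$, every countable subset of $\Sigma$ is contained in some
$\Sigma_c$. Hence $\mathfrak M$ is well-founded.

Suppose that $\Sigma$ says that a term $\tau$ is an ordinal below $\kappa$.
Comparison with one $\Sigma_c$ gives $j<\theta$ such that $\Sigma$ says
$\tau<\kappa_j$. Here $\kappa_j$ is defined from $a$ and the constant $j$, so
this sentence needs no larger constants. Comparison on a higher level then
gives $\alpha<\kappa_j$ such that $\Sigma$ says $\tau=\alpha$.

Thus the ordinals of $\mathfrak M$ below its $\kappa$ are exactly the
constants, and $a$ is interpreted correctly. The transitive collapse of
$\mathfrak M$ is therefore a good $L_\gamma[a]$, with a distinguished cocycle
$c'$. Every $\Sigma_c$ says that its distinguished cocycle belongs to
$\mathcal C$ and lies in no smaller good level. So $\Sigma$ says this too, and
by absoluteness $c'\in\mathcal C$ and $\gamma=\gamma(c')$. Hence
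$\Sigma=\Sigma_{c'}$.

This proves Claim \ref{basis}, and completes the proofs of Theorems
\ref{singular} and \ref{main}.

\end{document}
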